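\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathord\upharpoonright}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\BS}{\omega^{\omega}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FIN}{\mathrm{FIN}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\pa}{par}
\title{Strongly summable versus selective ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
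\begin{document}
\begin{abstract}
It is shown to be consistent that there are $2^{\cc}$ pairwise non-isomorphic selective ultrafilters, all of character $\cc$, while there are no union ultrafilters and no strongly summable ultrafilters on any abelian group.
The continuum may be any cardinal above $\aleph_1$ of uncountable cofinality.
This strengthens a theorem of Raghavan and Stepr\=ans~\cite{RS} and answers two questions from the survey of Kuzeljevic and Raghavan~\cite{KR}.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Ramsey's theorem and Hindman's theorem~\cite{H74} both produce large homogeneous sets for finite colourings, and each has given rise to a class of ultrafilters in which such sets can always be found.
This paper is concerned with how far the existence of ultrafilters of the first kind can be separated from the existence of those of the second kind.
The definitions and the earlier results will be recalled first.
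Ultrafilters are non-principal, except when points of a \v{C}ech--Stone compactification are considered in Section \ref{sec:selective}.

\begin{Def}
An ultrafilter $\UUU$ on $\omega$ is \emph{selective} if each colouring of $[\omega]^2$ with two colours has a homogeneous set in $\UUU$.
The \emph{character} of $\UUU$ is the least size of a base for $\UUU$.
Two ultrafilters on $\omega$ are \emph{isomorphic} if a permutation of $\omega$ carries one to the other.
\end{Def}

An ultrafilter is selective exactly when it is both a P-point and a Q-point (see \cite{BJ}).
The ultrafilters attached to Hindman's theorem go back to a construction of Hindman~\cite{H72} under the Continuum Hypothesis.

\begin{Def}
For a sequence $\vec{x}$ in an abelian group, $\FS(\vec{x})$ is the set of sums of non-empty finite subsequences of $\vec{x}$.
An ultrafilter on the group is \emph{strongly summable} if it has a base of sets of the form $\FS(\vec{x})$.
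\end{Def}

Blass~\cite{B87} introduced the parallel notions for the set $\FIN$ of non-empty finite subsets of $\omega$.
For $s,t\in\FIN$, write $s<t$ if $\max(s)<\min(t)$.

\begin{Def}
For $X\subseteq\FIN$, $\FU(X)$ is the set of unions of non-empty finite subsets of $X$.
A \emph{union ultrafilter} is an ultrafilter $\HHH$ on $\FIN$ with a base of sets $\FU(X)$, where $X$ is a pairwise disjoint family.
It is an \emph{ordered-union ultrafilter} if these families can be taken to be linearly ordered by $<$.
It is \emph{stable} if, given disjoint families $X_n$ with $\FU(X_n)\in\HHH$, there is a disjoint family $Y$ such that $\FU(Y)\in\HHH$ and each $Y\setminus\FU(X_n)$ is finite.
\end{Def}

Blass and Hindman~\cite{BH} showed that union ultrafilters exist if and only if strongly summable ultrafilters on $\mathbb{N}$ do, and that their existence yields P-points.
Fern\'andez-Bret\'on extended the correspondence to nearly all abelian groups.

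\begin{Theorem}[Corollary 3.2 of \cite{FB}]\label{thm:FB}
If a strongly summable ultrafilter on an abelian group does not contain the set of elements of order $2$, then it is additively isomorphic to a union ultrafilter.
In particular, a union ultrafilter exists.
\end{Theorem}

Boolean groups are a real exception.
It is also proved in \cite{FB} that if $\mathrm{cov}(\mathcal{M})=\cc$, then the countable Boolean group carries a strongly summable ultrafilter which is not additively isomorphic to any union ultrafilter.
Thus strong summability is the weakest of the notions above, and being stable ordered-union is the strongest.

Blass~\cite{B87} proved that a stable ordered-union ultrafilter is sent by $\min$ and $\max$ to two non-isomorphic selective ultrafilters, and that under $\CH$ every such pair arises in this way.
He asked whether two non-isomorphic selective ultrafilters always suffice to produce a stable ordered-union ultrafilter.
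The answer is negative.

\begin{Theorem}[Raghavan and Stepr\=ans~\cite{RS}]\label{thm:RS}
It is consistent that $\cc=\aleph_2$, there are $\aleph_2$ pairwise non-isomorphic selective ultrafilters, and there are no stable ordered-union ultrafilters.
\end{Theorem}

Their model comes from a countable support iteration which destroys stable ordered-union ultrafilters one at a time and preserves the selective ultrafilters of a ground model of $\CH$.
Consequently the continuum is $\aleph_2$ and the preserved ultrafilters have character $\aleph_1$.
Stability is used to prove that the iterands are proper.
After stating this result as Theorem 4.18 of \cite{KR}, Kuzeljevic and Raghavan ask two questions.
Can there be $\cc$ pairwise non-isomorphic selective ultrafilters and no ordered-union ultrafilters?
Can there be $\cc$ pairwise non-isomorphic selective ultrafilters of character $\cc$ and no stable ordered-union ultrafilters?
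The main result of this paper answers both positively, in a single model.

\begin{Theorem}\label{thm:main}
Assume $\CH$, and let $\kappa\geq\aleph_2$ be a cardinal with $\kappa^{\aleph_0}=\kappa$.
There is a proper, $\BS$-bounding, $\aleph_2$-c.c.\ partial order which forces the following:
\begin{enumerate}
\item $\cc=\kappa$, and every ultrafilter on $\omega$ has character $\cc$;
\item there are $2^{\cc}$ pairwise non-isomorphic selective ultrafilters;
\item there are no union ultrafilters, and no abelian group carries a strongly summable ultrafilter.
\end{enumerate}
\end{Theorem}

None of the cardinals here can be improved.
There are only $2^{\cc}$ ultrafilters on $\omega$, and each has character at most $\cc$.
Over a model of $\mathrm{GCH}$, the theorem allows every possible value of the continuum except $\aleph_1$, which is incompatible with (3).

The approach differs from that of \cite{RS} in that no ultrafilter is preserved.
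The partial order resembles a countable support product of $\kappa$ copies of Silver forcing.
Chodounsk\'y and Guzm\'an~\cite{CG} proved that the Silver product leaves no P-points at all, so the conditions used here carry side conditions, called marks, from which new selective ultrafilters are built.
Away from the marks, the parity argument of \cite{CG}, in the simplified form of Chodounsk\'y, Guzm\'an and Verner~\cite{CGV}, still applies.
It is adapted in Section \ref{sec:nohindman} to show that all P-points concentrate, in a uniform way, near the marked levels.
Section \ref{sec:prelim} shows that this is incompatible with strong summability.

The main difficulty is to see that the marks generate ultrafilters.
This requires a partition theorem for infinite products of trees in the spirit of Laver's extension~\cite{L} of the Halpern--L\"auchli theorem~\cite{HL}.
Laver's theorem gives perfect subtrees, whereas here the subtrees must remain uniform and must keep the freedom to change parity.
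The required theorem is proved in Section \ref{sec:selective}, using the minimal idempotent method of Furstenberg and Katznelson~\cite{FK}.

\section{Preliminaries on the Boolean group}\label{sec:prelim}
This section isolates a combinatorial statement which rules out strongly summable ultrafilters.
No forcing is involved.
A property is said to hold for \emph{$\HHH$-most} $s$ if it holds on a member of the ultrafilter $\HHH$.
Inequalities between functions are meant pointwise.

\begin{Def}
Let $\BB$ be the group of finite subsets of $\omega$ under symmetric difference, written $+$.
An ultrafilter $\HHH$ on $\BB$ is \emph{linear} if it has a base of sets $W\setminus\{\emptyset\}$, where $W$ is a subgroup.
Its images under $\min$ and $\max$ are denoted $\HHH_{\min}$ and $\HHH_{\max}$.
\end{Def}

\begin{Lemma}\label{lem:linear}
If there is a union ultrafilter, or a strongly summable ultrafilter on some abelian group, then there is a linear ultrafilter.
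\end{Lemma}
\begin{proof}
A union ultrafilter is linear, because $\FU(X)\cup\{\emptyset\}$ is a subgroup whenever $X$ is a disjoint family.
By Theorem \ref{thm:FB}, it remains to consider a strongly summable ultrafilter containing a set $\FS(\vec{x})$ of elements of order $2$.
Then $\FS(\vec{x})\cup\{0\}$ is a group isomorphic to $\BB$, and any $\FS$-set inside it becomes a subgroup when $0$ is added.
\end{proof}

An infinite subgroup of $\BB$ has non-empty elements with arbitrarily large minimum, since for each $k$ it has two distinct elements which agree below $k$.
Hence if $\HHH$ is linear and $k\in\omega$, then $\min(s)>k$ for $\HHH$-most $s$.
The next lemma is due to Blass and Hindman~\cite{BH} for union ultrafilters; see also Protasov~\cite{P}.
A proof is included for the reader's convenience.

\begin{Lemma}\label{lem:ppoints}
If $\HHH$ is linear, then $\HHH_{\min}$ and $\HHH_{\max}$ are P-points.
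\end{Lemma}
\begin{proof}
Suppose $f\in\BS$ is not constant on any member of $\HHH_{\min}$.
Let $c(s)$ be the number of pairs $i<j$ of consecutive elements of $s$ with $f(j)\leq i$.
Choose a subgroup $W\in\HHH$ such that the parity of $c$ is constant on $W\setminus\{\emptyset\}$.
For $s<t$, the number $c(s\cup t)-c(s)-c(t)$ is $0$ if $f(\min(t))>\max(s)$ and is $1$ otherwise.
The first case occurs for some $s<t$ in $W$, so $c$ is even on $W$.
Therefore the first case occurs for all $s<t$ in $W$.
Since $\max(s)$ can be arbitrarily large, $f$ is finite-to-one on $\{\min(t):\emptyset\neq t\in W\}\in\HHH_{\min}$.

Now suppose $f$ is not constant on any member of $\HHH_{\max}$.
Choose a subgroup $W\in\HHH$ such that the truth value of $f(\max(u))>\min(u)$ is the same for all non-empty $u\in W$.
The inequality is true, as one sees by taking $u=s\cup t$ with $s<t$ in $W$ and $f(\max(t))>\max(s)$.
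Suppose $f$ takes a value $k$ infinitely often on $\{\max(t):\emptyset\neq t\in W\}$.
Then there are non-empty $t,t'\in W$ which agree below $k+1$ and satisfy $\max(t)<\max(t')$ and $f(\max(t'))=k$.
The inequality fails for $u=t+t'$.
So $f$ is finite-to-one on a member of $\HHH_{\max}$.
\end{proof}

\begin{Def}
For $b\in\BS$, a \emph{$b$-gap} of $s\in\BB$ is a pair $i<j$ of consecutive elements of $s$ such that $b(i)<j$.
\end{Def}

\begin{Lemma}\label{lem:cut}
Let $\HHH$ be linear and $A\in\HHH$.
There is $b\in\BS$ such that $\HHH$-most $s$ have the following property: for every $b$-gap $i<j$ of $s$, both $s\cap j$ and $s\setminus j$ belong to $A$.
The same then holds for every function above $b$.
\end{Lemma}
\begin{proof}
Choose a subgroup $W\in\HHH$ with $W\setminus\{\emptyset\}\subseteq A$.
As $W$ is the intersection of the kernels of countably many linear functionals, there are sets $E_n\subseteq\omega$ such that $s\in W$ if and only if every $|s\cap E_n|$ is even.
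Let $\nu_2$ be the $2$-adic valuation, with $\nu_2(0)=\infty$, and put
\[
\nu(s)=\min\{n+\nu_2(|s\cap E_n|):n\in\omega\}.
\]
Choose a subgroup $W'\subseteq W$ in $\HHH$ such that on $W'\setminus\{\emptyset\}$ the function $\nu$ is always even, always odd, or always infinite.

Fix $a\in\BB\setminus W$.
It will be shown that $\{\min(t):a+t\in W'\}$ is bounded.
If not, there are $t_0<t_1<\dotsb$ with $a+t_k\in W'$ for all $k$.
Choose $n$ such that $|a\cap E_n|$ is odd.
Then each $|t_k\cap E_n|$ is odd, so $\nu(t_k)\leq n$.
The number $\min\{\nu(s),n+3\}$ depends only on the residues of $|s\cap E_m|$ modulo $2^{n+3}$, for $m\leq n+2$.
After passing to a subsequence, these residues are the same for all the $t_k$.
Doubling a number raises its valuation by one, so
\[
\nu(t_0\cup t_1)=\nu(t_0)+1\quad\text{and}\quad\nu(t_0\cup t_1\cup t_2\cup t_3)=\nu(t_0)+2.
\]
Both unions belong to $W'$, which is a contradiction.

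Let $b(i)$ be a common bound for the finitely many $a\subseteq i+1$ outside $W$.
If $i<j$ is a $b$-gap of $s\in W'$, then $s\cap j\in W$, and hence also $s\setminus j\in W$.
\end{proof}

\begin{Def}\label{def:attract}
Let $U\subseteq\omega$ and $g,h\in\BS$.
The set $U$ is \emph{$g$-sparse} if $g(n)<n'$ for all $n<n'$ in $U$.
A number $m$ is \emph{$h$-close} to $U$ if there is $n\in U$ with $m\leq h(n)$ and $n\leq h(m)$.
A filter $\QQQ$ of infinite subsets of $\omega$ is \emph{attracting} if:
\begin{enumerate}
\item for every $g\in\BS$, $\QQQ$ has a $g$-sparse member;
\item for every P-point $\VVV$ and every $\Gamma:\VVV\to\omega_1$, there are $\gamma<\omega_1$, $Y\in\VVV$ and $h\in\BS$ with the following property: for each $U\in\QQQ$ there is $Z\in\VVV$ such that $\Gamma(Z)=\gamma$ and all but finitely many elements of $Y\cap Z$ are $h$-close to $U$.
\end{enumerate}
\end{Def}

\begin{Theorem}\label{thm:nolinear}
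If $\mathfrak{d}=\aleph_1$ and there is an attracting filter, then there are no linear ultrafilters.
\end{Theorem}
\begin{proof}
Suppose $\QQQ$ is attracting and $\HHH$ is linear.
Let $\{b_\gamma:\gamma<\omega_1\}$ be cofinal in $\BS$ under the pointwise order.
By Lemma \ref{lem:cut}, there are functions $\Gamma_0:\HHH_{\min}\to\omega_1$ and $\Gamma_1:\HHH_{\max}\to\omega_1$ such that:
\begin{enumerate}
\item[(a)] if $Z\in\HHH_{\min}$, then for $\HHH$-most $s$, every $b_{\Gamma_0(Z)}$-gap $i<j$ of $s$ has $j\in Z$;
\item[(b)] if $Z\in\HHH_{\max}$, then for $\HHH$-most $s$, every $b_{\Gamma_1(Z)}$-gap $i<j$ of $s$ has $i\in Z$.
\end{enumerate}
By Lemma \ref{lem:ppoints}, Clause (2) of Definition \ref{def:attract} applies to $\Gamma_e$ for $e<2$, and gives $\gamma_e$, $Y_e$ and $h_e$.
Fix a strictly increasing $h\geq h_0,h_1$.
Let $b$ be above $h\circ h$, and above $b_{\gamma_e}$ and $b_{\Gamma_e(Y_e)}$ for $e<2$.

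The set $A$ of all $s$ which have a $b$-gap meets every infinite subgroup, so $A\in\HHH$.
Let $g$ be an increasing function given by Lemma \ref{lem:cut} for $A$.
Choose an $(h\circ g\circ h)$-sparse $U\in\QQQ$.
There are $Z_0\in\HHH_{\min}$, $Z_1\in\HHH_{\max}$ and $k\in\omega$ such that, for $e<2$, $\Gamma_e(Z_e)=\gamma_e$ and every element of $(Y_e\cap Z_e)\setminus k$ is $h$-close to $U$.

Pick $s\in A$ with $\min(s)\geq k$ which satisfies (a) for $Y_0$ and $Z_0$, (b) for $Y_1$ and $Z_1$, and the conclusion of Lemma \ref{lem:cut} for $A$ and $g$.
Let $i<j$ be the first $b$-gap of $s$.
Since $s\cap j\notin A$, it follows that $j\leq g(i)$.
Also $i\in Y_1\cap Z_1$ and $j\in Y_0\cap Z_0$.
Let $n,n'\in U$ witness that $i$ and $j$, respectively, are $h$-close to $U$.
Then
\[
h(n)\leq h(h(i))\leq b(i)<j\leq h(n'),
\]
so $n<n'$.
On the other hand, $n'\leq h(j)\leq h(g(i))\leq h(g(h(n)))$.
This contradicts the sparseness of $U$.
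\end{proof}

\section{The partial order}\label{sec:partial}
This section defines the forcing and establishes its fusion properties.
From now on the ground model $\V$ satisfies $\CH$, $\kappa=\kappa^{\aleph_0}\geq\aleph_2$, and $\lambda=2^{\kappa}$.

A \emph{word} is a function from a finite interval of $\omega$ into $2$.
Its \emph{parity} $\pa(v)$ is the sum of its values modulo $2$.
The union of two words with adjacent domains is written $v\cat w$.
A \emph{tree} is a non-empty downward closed $T\subseteq{}^{<\omega}2$ without maximal elements.
For $m\leq n$, let
\[
T(n)=T\cap{}^{n}2\quad\text{and}\quad T[m,n]=\{s\restrict[m,n):s\in T(n)\}.
\]
The tree is \emph{uniform at $m$} if $s\cat v\in T$ whenever $s\in T(m)$, $n\geq m$ and $v\in T[m,n]$.

\begin{Def}\label{def:P}
A \emph{condition} is a system $p=\langle U,\langle U_\xi:\xi\in L\rangle,\langle T_\alpha,M_\alpha:\alpha\in D\rangle\rangle$ such that:
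\begin{enumerate}
\item $D\subseteq\kappa$ and $L\subseteq\lambda$ are countable sets containing $0$, $U\subseteq\omega$, and each $U_\xi$ is an infinite subset of $U$;
\item each $T_\alpha$ is a tree which is uniform at every $m\in U$, and for each $n$, $|T_\alpha(n)|=1$ for all but finitely many $\alpha$;
\item $M_\alpha\subseteq\bigcup_{n\in U}{}^{n}2$, and $M_\alpha\cap T_\alpha(n)\neq\emptyset$ for all $\alpha\in D$ and $n\in U$;
\item for all $\alpha\in D$ and $m\in U$, the pair $(m,n)$ is rich for $\alpha$, for all but finitely many $n\in U$.
\end{enumerate}
Here a pair $m<n$ from $U$ is \emph{rich for $\alpha$} if $T_\alpha[m,n]$ contains words of both parities, and for every $s\in{}^{m}2$ there is $v\in T_\alpha[m,n]$ with $s\cat v\in M_\alpha$.

The components of $p$ carry a superscript $p$ when necessary.
Let $\PP$ be the set of conditions.
Define $q\leq p$ if $D^q\supseteq D^p$, $L^q\supseteq L^p$, $U^q\subseteq U^p$, and
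\[
U^q_\xi\subseteq U^p_\xi,\qquad T^q_\alpha\subseteq T^p_\alpha,\qquad M^q_\alpha\subseteq M^p_\alpha\qquad(\xi\in L^p,\ \alpha\in D^p).
\]
\end{Def}

The elements of $D$, $L$ and $M_\alpha$ are called \emph{coordinates}, \emph{labels} and \emph{marks}.
It is important that $M_\alpha$ need not be contained in $T_\alpha$, and that richness concerns all $s\in{}^{m}2$, including those outside the tree.
If $(m',n)$ is rich for $\alpha$ and $m\leq m'$ is in $U$, then $(m,n)$ is rich for $\alpha$, as one sees by prefixing a fixed member of $T_\alpha[m,m']$.
So (4) holds provided that, for each $\alpha$, all but finitely many pairs of consecutive elements of $U$ are rich.

A coordinate can be added to a condition by setting $T_\alpha={}^{<\omega}2$ and $M_\alpha=\bigcup_{n\in U}{}^{n}2$, and a label by setting $U_\xi=U$.
If $U'\subseteq U$ has infinite intersection with every $U_\xi$, then $p$ can be \emph{thinned to $U'$}: replace $U$ by $U'$ and $U_\xi$ by $U_\xi\cap U'$, and discard the marks whose length is not in $U'$.
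The result is a condition below $p$.

For $n\in U$, the members of the finite set $T^p(n)=\prod_{\alpha\in D}T_\alpha(n)$ are the \emph{nodes} of $p$ of \emph{level} $n$.
A node $t$ is \emph{marked} if $t_\alpha\in M_\alpha$ for all $\alpha\in D$.
Extension, restriction and concatenation of such tuples are understood coordinatewise.

\begin{Lemma}\label{lem:marks}
Let $p\in\PP$ and $m\in U^p$.
For all but finitely many $n\in U^p$, every node of level $m$ extends to a marked node of level $n$.
\end{Lemma}
\begin{proof}
Use (4) of Definition \ref{def:P} for the finitely many $\alpha$ with $|T_\alpha(m)|>1$, and (3) for the others.
\end{proof}

For a node $t$ of level $m$, let $p\langle t\rangle$ be obtained as follows.
Thin $p$ to the set of those $n>m$ in $U$ such that $t$ has a marked extension of level $n$, and keep in each $T_\alpha$ only the words comparable with $t_\alpha$.
By Lemma \ref{lem:marks} and uniformity, $p\langle t\rangle$ is a condition below $p$.
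If $q\leq p$ and $t'$ is a node of $q$ with $t_\alpha\subseteq t'_\alpha$ for all $\alpha\in D^p$, then $q\langle t'\rangle\leq p\langle t\rangle$.
In particular, $\{p\langle t\rangle:t\in T^p(m)\}$ is a finite maximal antichain below $p$.

\begin{Def}
For $n\in U^p$, write $q\leq_n p$ if $q\leq p$ and the following hold.
The sets $U^q$ and $U^q_\xi$, for $\xi\in L^p$, agree with those of $p$ below $n+1$.
The sets $T^q_\alpha$ and $M^q_\alpha$, for $\alpha\in D^p$, agree with those of $p$ on ${}^{\leq n}2$.
Finally, $|T^q_\alpha(n)|=1$ for all $\alpha\in D^q\setminus D^p$.
\end{Def}

This relation is transitive.
If $q\leq_n p$, then $T^q(n)$ can be identified with $T^p(n)$.

\begin{Lemma}\label{lem:onestep}
Let $p\in\PP$, $n\in U^p$, and let $E\subseteq\PP$ be dense open.
There is $q\leq_n p$ such that $q\langle t\rangle\in E$ for every $t\in T^q(n)$.
\end{Lemma}
\begin{proof}
The finitely many nodes can be treated in succession, so it suffices to deal with a single $t\in T^p(n)$.
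Choose $r\leq p\langle t\rangle$ in $E$.
All elements of $U^r$ exceed $n$.
After replacing $r$ by some $r\langle t'\rangle$, it may be assumed that $|T^r_\alpha(n)|=1$ for all $\alpha\in D^r$.

Let $q$ have the coordinates and labels of $r$.
Put $U^q=(U^p\cap(n+1))\cup U^r$.
Define $U^q_\xi$ in the same way for $\xi\in L^p$, and let $U^q_\xi=U^r_\xi$ otherwise.
For $\alpha\in D^p$, let $T^q_\alpha$ consist of the initial segments of the words $s\cat v$ with $s\in T^p_\alpha(n)$ and $v\in\bigcup_{n'\geq n}T^r_\alpha[n,n']$, and let $M^q_\alpha=(M^p_\alpha\cap{}^{\leq n}2)\cup M^r_\alpha$.
For the other $\alpha$, let $T^q_\alpha=T^r_\alpha$ and $M^q_\alpha=M^r_\alpha\cup\bigcup_{m\in U^p\cap(n+1)}{}^{m}2$.

Uniformity and Clause (3) are inherited from $p$ at levels up to $n$, where they are trivial for the new coordinates, and from $r$ at higher levels.
For $\alpha\in D^p$, uniformity of $T^p_\alpha$ at $n$ gives $T^q_\alpha\subseteq T^p_\alpha$, which also yields the rest of (2).
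Pairs which are rich in $r$ are rich in $q$, so (4) holds.
Thus $q\leq_n p$, and $q\langle t\rangle=r$.
\end{proof}

As in \cite{RS}, fusion is conveniently expressed by a game.

\begin{Def}
In the \emph{fusion game}, Players I and II produce $p_0,n_0,p_1,n_1,\dotsc$.
Player I chooses conditions with $p_{k+1}\leq_{n_k}p_k$, and Player II chooses increasing numbers $n_k\in U^{p_k}$.
Player II wins if there is a condition $q$ below all the $p_k$ with $U^q=\{n_k:k\in\omega\}$.
\end{Def}

\begin{Lemma}\label{lem:fusion}
Player II has a winning strategy in the fusion game.
\end{Lemma}
\begin{proof}
By bookkeeping, Player II picks $\xi_k\in L^{p_k}$ and a finite $F_k\subseteq D^{p_k}$ in round $k$, so that each member of $L=\bigcup_kL^{p_k}$ is picked infinitely often and each member of $D=\bigcup_kD^{p_k}$ lies in all but finitely many $F_k$.
Player II then plays $n_k\in U^{p_k}_{\xi_k}$.
If $k>0$, it is taken so large that $n_k>n_{k-1}$ and $(n_{k-1},n_k)$ is rich in $p_k$ for all $\alpha\in F_k$.

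Let $q$ have coordinates $D$ and labels $L$, with $U^q=\{n_k:k\in\omega\}$ and $U^q_\xi=\{n_k:\xi_k=\xi\}$.
Let $T^q_\alpha=\bigcap_kT^{p_k}_\alpha$, and let $M^q_\alpha$ consist of the words in $\bigcap_kM^{p_k}_\alpha$ whose length is in $U^q$.
The intersections range over those $k$ with $\alpha\in D^{p_k}$.

Note that $p_j\leq_{n_k}p_k$ for $j\geq k$.
So if $\alpha\in D^{p_k}$, then $q$ and $p_k$ have the same $\alpha$th tree up to level $n_k$ and the same $\alpha$th marks at levels $n_0,\dotsc,n_k$.
If $\alpha\notin D^{p_k}$, then $|T^q_\alpha(n_k)|=1$.
This gives (2) and (3) of Definition \ref{def:P}, and the choice of the $n_k$ gives (1) and (4).
It also shows that $U^q\subseteq U^{p_k}$ and $U^q_\xi\subseteq U^{p_k}_\xi$ for $\xi\in L^{p_k}$.
Hence $q\leq p_k$ for all $k$.
\end{proof}

\section{Properness and supports of names}\label{sec:names}
This section shows that $\PP$ preserves cardinals and is $\BS$-bounding, and it computes the continuum.
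Let $G$ be $(\V,\PP)$-generic.
For $\alpha<\kappa$, let $\rho_\alpha\in{}^{\omega}2$ be the unique common branch of the trees $T^p_\alpha$ with $p\in G$, and put $\rho=\langle\rho_\alpha:\alpha<\kappa\rangle$.
If $p\in G$, $n\in U^p$ and $t=\langle\rho_\alpha\restrict n:\alpha\in D^p\rangle$, then $p\langle t\rangle\in G$.

\begin{Lemma}\label{lem:reading}
Let $p\in\PP$ and let $E_m$ be dense open for $m\in\omega$.
There is $q\leq p$ such that $q\langle t\rangle\in E_m$ whenever $m\leq n$, $n\in U^q$ and $t\in T^q(n)$.
\end{Lemma}
\begin{proof}
Play against the winning strategy of Player II.
Player I begins with $p$ and answers $n_k$ by applying Lemma \ref{lem:onestep} to $p_k$, $n_k$ and $\bigcap_{m\leq n_k}E_m$.
\end{proof}

\begin{Cor}\label{cor:proper}
$\PP$ is proper, $\BS$-bounding and $\aleph_2$-c.c.
It forces $\cc\leq\kappa$ and $2^{\kappa}=\lambda$.
\end{Cor}
\begin{proof}
Let $N\prec H(\theta)$ be countable with $p,\PP\in N$, where $\theta$ is large, and let the $E_m$ list the dense open sets in $N$.
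In the previous proof, each move of Player I can be made in $N$.
Then each $E_m\cap N$ has a finite subset which is predense below $q$.
This gives properness and $\BS$-bounding.

Given $\aleph_2$ conditions, $\CH$ and the $\Delta$-system lemma yield two which have the same $U$ and agree on their common coordinates and labels.
Their union is a common extension.
So $\PP$ is $\aleph_2$-c.c.
As $|\PP|=\lambda$, there are only $(\lambda^{\aleph_1})^{\kappa}=\lambda$ nice names for subsets of $\kappa$.

If $\mathring{A}$ names a subset of $\omega$, then by Lemma \ref{lem:reading} there is $q\in G$ such that $q\langle t\rangle$ decides $\mathring{A}\cap n$ for all $n\in U^q$ and $t\in T^q(n)$.
So the value of $\mathring{A}$ is determined by $\rho$ and a ground model function from the nodes of $q$ to the finite subsets of $\omega$.
There are only $\kappa^{\aleph_0}=\kappa$ such functions in all.
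\end{proof}

\begin{Lemma}\label{lem:pairs}
Suppose $p\forces\mathring{e}:\omega\to2$.
There are $q\leq p$ and infinitely many pairwise disjoint two-element subsets of $\omega$ such that $q$ forces $\mathring{e}$ to be constant on each of them.
\end{Lemma}
\begin{proof}
Play against the winning strategy of Player II, beginning with $p$.
Given $p_k$ and $n_k$, let $K=|T^{p_k}(n_k)|$, and choose a set $H_k$ of $2^K+1$ numbers disjoint from the earlier $H_j$.
Player I plays $p_{k+1}\leq_{n_k}p_k$ such that $p_{k+1}\langle t\rangle$ decides $\mathring{e}\restrict H_k$ for each of the $K$ nodes $t$ of level $n_k$.
There are two elements of $H_k$ which receive equal values at every one of these nodes.
So $p_{k+1}$ forces $\mathring{e}$ to be constant on this pair.
\end{proof}

\begin{Def}
A set $R\subseteq\kappa$ \emph{supports} a sentence of the forcing language if there is a predense set of conditions $a$ which decide the sentence and satisfy $D^a\subseteq R$.

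For $p,q\in\PP$ with $U^q\subseteq U^p$, define $q\star_Rp$ as follows.
Its components $U$, $L$ and $U_\xi$ are those of $q$, and its set of coordinates is $(D^q\cap R)\cup(D^p\setminus R)$.
Inside $R$ it has the trees and marks of $q$.
Outside $R$ it has the trees of $p$ and those marks of $p$ whose length is in $U^q$.
\end{Def}

Clearly $q\star_Rp$ is a condition, and it is below $p$ if $q\leq p$.
By the $\aleph_2$-c.c., any $\mu$ sentences are supported by a single set of size at most $\mu+\aleph_1$.

\begin{Lemma}\label{lem:support}
If $R$ supports $\varphi$, $q\leq p$ and $q\forces\varphi$, then $q\star_Rp\forces\varphi$.
\end{Lemma}
\begin{proof}
Otherwise there are $a$ and $r$ such that $D^a\subseteq R$, $a\forces\neg\varphi$, and $r$ is below both $a$ and $q\star_Rp$.
Then $r\star_Rq$ is below both $a$ and $q$.
\end{proof}

\begin{Cor}\label{cor:character}
In $\V[G]$, $\cc=\kappa$ and every ultrafilter on $\omega$ has character $\kappa$.
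\end{Cor}
\begin{proof}
By Corollary \ref{cor:proper}, it suffices to show that any family of fewer than $\kappa$ infinite subsets of $\omega$ is split by a single set.
Take names $\mathring{X}$ for its members, each forced to be infinite.
Choose $R$ of size less than $\kappa$ supporting all the sentences $m\in\mathring{X}$, and choose $\alpha\in\kappa\setminus R$.
It will be checked that $\{m:\pa(\rho_\alpha\restrict m)=0\}$ splits each member of the family.

Fix $\mathring{X}$, $k\in\omega$, $e<2$, and $p$ with $\alpha\in D^p$.
By richness and uniformity, there is $n\geq k$ such that $T^p_\alpha(m)$ contains words of both parities for every $m\geq n$.
Find $q\leq p$ and $m\geq n$ with $q\forces m\in\mathring{X}$.
By Lemma \ref{lem:support}, it may be assumed that $T^q_\alpha=T^p_\alpha$.
Hence $q$ has a node $t$ of level at least $m$ with $\pa(t_\alpha\restrict m)=e$.
Then $q\langle t\rangle$ forces both $m\in\mathring{X}$ and $\pa(\mathring{\rho}_\alpha\restrict m)=e$.
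\end{proof}

\section{Excluding witnesses to Hindman's theorem}\label{sec:nohindman}
This section verifies the main hypothesis of Theorem \ref{thm:nolinear} in $\V[G]$.
The strategy of deciding the trace of a P-point on a small set of coordinates, and then changing parities on the remaining ones, is taken from \cite{CG} and \cite{CGV}.

\begin{Theorem}\label{thm:attract}
In $\V[G]$, the filter $\QQQ$ generated by $\{U^p:p\in G\}$ is attracting.
\end{Theorem}
\begin{proof}
For $g\in\BS\cap\V$, every condition can be thinned to a $g$-sparse set.
As $\PP$ is $\BS$-bounding, Clause (1) of Definition \ref{def:attract} holds.

Suppose that $p^{\ast}$ forces $\mathring{\VVV}$ and $\mathring{\Gamma}$ to be a counterexample to Clause (2).
A set $U\in\QQQ$ which witnesses the failure for given $\gamma$, $Y$ and $h$ can be shrunk to one in $\V$.
So for each triple $\tau=\langle\gamma,Y,h\rangle\in\omega_1\times\mathcal{P}(\omega)\times\BS$ of $\V$ there is a name $\mathring{X}_\tau$ such that $p^{\ast}$ forces:
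\begin{enumerate}
\item[($\ast$)] if $Y\in\mathring{\VVV}$, then $\mathring{X}_\tau\in\mathring{\QQQ}\cap\V$, and for every $Z\in\mathring{\VVV}$ with $\mathring{\Gamma}(Z)=\gamma$, infinitely many elements of $Y\cap Z$ are not $h$-close to $\mathring{X}_\tau$.
\end{enumerate}
By $\CH$, there is $R\subseteq\kappa$ of size at most $\aleph_1$ which supports all the sentences $Y\in\mathring{\VVV}$ and $\mathring{X}_\tau=X$, for $X,Y\subseteq\omega$ and $\tau$ in $\V$.
For a family $x=\langle x_\alpha\rangle$ of members of ${}^{\omega}2$ and a finite set $F$ of its indices, put
\[
A(x,F)=\Bigl\{m\in\omega:\sum_{\alpha\in F}\pa(x_\alpha\restrict m)\ \text{is even}\Bigr\}.
\]

\emph{Step 1: the choice of $\mathring{Z}$ and $\gamma$.}
Choose distinct $\alpha_i\in\kappa\setminus R$ for $i\in\omega$.
Let $\mathring{e}(i)$ name the value taken by $\pa(\mathring{\rho}_{\alpha_i}\restrict m)$ for $\mathring{\VVV}$-most $m$.
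Lemma \ref{lem:pairs} gives pairwise disjoint two-element sets $P_k\subseteq\kappa\setminus R$ and an extension of $p^{\ast}$ forcing $A(\mathring{\rho},P_k)\in\mathring{\VVV}$ for all $k$.
Since $\mathring{\VVV}$ names a P-point and $\PP$ is $\BS$-bounding, there are $p\leq p^{\ast}$, a name $\mathring{Z}$, $\gamma<\omega_1$ and $f_0\in\BS$ such that $p$ forces
\[
\mathring{Z}\in\mathring{\VVV},\qquad\mathring{\Gamma}(\mathring{Z})=\gamma,\qquad\mathring{Z}\setminus f_0(k)\subseteq A(\mathring{\rho},P_k)\quad(k\in\omega).
\]
By Lemma \ref{lem:reading}, it may be assumed that every $P_k$ is contained in $S=D^p\setminus R$.
Write $S$ as an increasing union of finite sets $S_j$.
After thinning $p$, it may also be assumed that $U^p=\{u_0<u_1<\dotsb\}$ has these two properties:
\begin{enumerate}
\item[(i)] for $j\geq1$, the pair $(u_{j-1},u_j)$ is rich for every $\alpha\in S_j$;
\item[(ii)] for $\alpha\in S$, there is a branch $y_\alpha$ of $T^p_\alpha$ with $y_\alpha\restrict u_j\in M^p_\alpha$ for all $j$.
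\end{enumerate}
Indeed, by Lemma \ref{lem:marks} the $u_j$ can be chosen recursively together with an increasing sequence of marked nodes, visiting each $U^p_\xi$ infinitely often.
The condition $p$ and the family $y=\langle y_\alpha:\alpha\in S\rangle$ are now fixed.

\emph{Step 2: the choice of $Y$.}
Apply Lemma \ref{lem:pairs} below $p$ to the sequence of truth values of the sentences $A(y,P_k)\in\mathring{\VVV}$.
This gives pairwise disjoint sets $F_k$, each the union of two of the $P_i$, and an extension of $p$ forcing $A(y,F_k)\in\mathring{\VVV}$ for all $k$.
By the P-point property and $\BS$-bounding again, there are $p'\leq p$ and $f\in\BS$ such that $p'$ forces the ground model set
\[
Y=\bigcap_{k\in\omega}\bigl(A(y,F_k)\cup f(k)\bigr)
\]
to belong to $\mathring{\VVV}$.
This remains true when $f$ is increased.
So it may be assumed that $p\forces\mathring{Z}\setminus f(k)\subseteq A(\mathring{\rho},F_k)$ for all $k$.

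\emph{Step 3: the choice of $h$.}
For each $j\geq1$, choose $k(j)$ with $F_{k(j)}\cap S_j=\emptyset$, and choose $\beta_j\in F_{k(j)}$.
Then choose $j^{+}>j$ such that $\beta_j\in S_{j^{+}}$ and $u_{j^{+}}\geq f(k(j))$.
Let $h$ be an increasing function with $h(u_{j-1})\geq u_{j^{+}}$ for all $j\geq1$, and put $\tau=\langle\gamma,Y,h\rangle$.

By ($\ast$), there are $p''\leq p'$ and $X\subseteq\omega$ such that $p''\forces\mathring{X}_\tau=X$ and $U^{p''}\subseteq X$.
Let $q=p''\star_Rp$.
Then $q\leq p$, $U^q\subseteq X$, and by Lemma \ref{lem:support}, $q$ forces $Y\in\mathring{\VVV}$ and $\mathring{X}_\tau=X$.
After thinning $q$, it may be assumed that $U^q=\{u_j:j\in J\}$, where $0\notin J$ and $j^{+}<j'$ for all $j<j'$ in $J$.
On $S$, the condition $q$ still has the trees of $p$, and all the marks of $p$ with length in $U^q$.

\emph{Step 4: changing the parities.}
For $\alpha\in S$ and $i\geq1$, define $W_{\alpha,i}\subseteq T^p_\alpha[u_{i-1},u_i]$ as follows.
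\begin{enumerate}
\item[(a)] If $i\in J$ and $\alpha\in S_i$, then $W_{\alpha,i}=T^p_\alpha[u_{i-1},u_i]$.
\item[(b)] If $i=j^{+}$ and $\alpha=\beta_j$ for some $j\in J$, then $W_{\alpha,i}$ consists of one word whose parity differs from that of $y_\alpha\restrict[u_{i-1},u_i)$. Such a word exists by (i).
\item[(c)] Otherwise $W_{\alpha,i}=\{y_\alpha\restrict[u_{i-1},u_i)\}$.
\end{enumerate}
Let $T'_\alpha$ be the tree of initial segments of the words $(y_\alpha\restrict u_0)\cat w_1\cat\dotsb\cat w_i$, where $w_l\in W_{\alpha,l}$ for $1\leq l\leq i$.
Let $q'$ result from $q$ by replacing $T^p_\alpha$ with $T'_\alpha$ for each $\alpha\in S$.
Cases (a) and (b) occur only when $\alpha\in S_i$.
Therefore
\[
T'_\alpha(u_j)=\{y_\alpha\restrict u_j\}\quad\text{whenever }\alpha\in S\setminus S_j.\tag{$\dagger$}
\]
The trees $T'_\alpha\subseteq T^p_\alpha$ are uniform at every $u_i$.
Clause (4) of Definition \ref{def:P} follows from (a) and (i).
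For $j\in J$, the set $T'_\alpha(u_j)$ contains a mark: by (a) and (i) if $\alpha\in S_j$, and by ($\dagger$) and (ii) otherwise.
So $q'$ is a condition below $q$.

Consider a generic extension by a filter containing $q'$.
Let $j<j'$ be consecutive in $J$, and let $u_{j^{+}}\leq m\leq u_{j'-1}$.
By ($\dagger$), (b) and (c), $\rho_\alpha\restrict m=y_\alpha\restrict m$ for $\alpha\in F_{k(j)}\setminus\{\beta_j\}$, while $\rho_{\beta_j}\restrict m$ and $y_{\beta_j}\restrict m$ have different parities.
So $m$ lies in exactly one of $A(\rho,F_{k(j)})$ and $A(y,F_{k(j)})$.
As $m\geq f(k(j))$, it follows that $m\notin Y\cap Z$.

Consequently every sufficiently large $m\in Y\cap Z$ satisfies $u_{j-1}<m<u_{j^{+}}$ for some $j\in J$.
By the choice of $h$, $m\leq h(u_j)$ and $u_j\leq h(m)$.
Since $u_j\in X$, this contradicts ($\ast$).
\end{proof}

\section{Construction of the selective ultrafilters}\label{sec:selective}
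It will be proved that each label gives rise to a selective ultrafilter.
Most of the work goes into Theorem \ref{thm:partition}, which is a statement about the ground model.
Until the end of its proof, a condition $p$ is fixed and its superscripts are omitted.

For $m\leq n$ in $U$, let $T[m,n]=\prod_{\alpha\in D}T_\alpha[m,n]$, which is a finite set.
Let $\TTT_m=\bigcup_{n\in U\setminus m}T[m,n]$, and write $\ell(v)=n$ for $v\in T[m,n]$.
By uniformity, if $v\in T[m,n]$, then $x\cat v\in T(n)$ for all $x\in T(m)$, and $v\cat v'\in\TTT_m$ for all $v'\in\TTT_n$.

\begin{Def}
A \emph{box} is a product $I=\prod_{\alpha\in D}I_\alpha$ of non-empty finite sets, all but finitely many of which are singletons.
An \emph{$I$-rule} $f$ at $m\in U$ consists of:
\begin{enumerate}
\item a \emph{level function} $\phi:U\setminus m\to U\setminus m$ with $\phi(n)\geq n$ for all $n$;
\item for each $\alpha\in D$ and $a\in I_\alpha$, a map $f^a_\alpha$ which, for every $n\in U\setminus m$, sends each word in $T_\alpha[m,n]$ to an extension of it in $T_\alpha[m,\phi(n)]$.
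\end{enumerate}
For $i\in I$, define $f^i:\TTT_m\to\TTT_m$ by $f^i(v)=\langle f^{i_\alpha}_\alpha(v_\alpha):\alpha\in D\rangle$.
The maps which arise when $I$ is a singleton are called simply \emph{rules} at $m$.
\end{Def}

The $I$-rules at $m$ form a monoid under composition, with $(g\circ f)^i=g^i\circ f^i$.
Each $f^i$ is a rule, and each rule may be regarded as an $I$-rule which does not depend on $i$.
Extend rules continuously to the space $\beta\TTT_m$ of all ultrafilters on $\TTT_m$.
Then the $I$-rules act continuously on $(\beta\TTT_m)^I$ by $f(w)=\langle f^i(w_i):i\in I\rangle$.
The \emph{orbit} of $w$ is the set of all these $f(w)$.
A bar denotes a constant $I$-tuple.
The next lemma is an instance of the argument of \cite{FK}.

\begin{Lemma}\label{lem:recurrence}
For each $m\in U$ there is $z_m\in\beta\TTT_m$ with the following property.
For every box $I$, if $K_I$ is the closure of the orbit of $\bar{z}_m$ in $(\beta\TTT_m)^I$, then the orbit of each $w\in K_I$ is dense in $K_I$.
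\end{Lemma}
\begin{proof}
Let $\Sigma$ be the closure of the set of rules in the compact space of all maps from $\beta\TTT_m$ to itself.
Let $\Sigma_I\subseteq\Sigma^I$ be the closure of the set of tuples $\langle f^i:i\in I\rangle$ given by $I$-rules.
These are enveloping semigroups, so they are compact Hausdorff semigroups in which the maps $a\mapsto ab$ are continuous.
Every such semigroup has an idempotent, and indeed one which is minimal in the order where $e'\leq e$ means $e'=e'e=ee'$ (see Chapter 2 of \cite{HS}).
Fix a minimal idempotent $e\in\Sigma$ and a point $z_m$ in its range, so that $e(z_m)=z_m$.

Given $I$, note that $\bar{e}\in\Sigma_I$ and $K_I=\{k(\bar{z}_m):k\in\Sigma_I\}$.
Let $w=k(\bar{z}_m)$.
The compact semigroup $\Sigma_Ik\bar{e}$ contains an idempotent $d=ak\bar{e}$.
Since $d\bar{e}=d$, the element $\bar{e}d$ is an idempotent below $\bar{e}$.
Each of its coordinates is an idempotent of $\Sigma$ below $e$, so $\bar{e}d=\bar{e}$.
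Hence $\bar{e}a(w)=\bar{e}d(\bar{z}_m)=\bar{z}_m$.
Thus the closure of the orbit of $w$ contains $\bar{z}_m$.
Being closed and invariant, it contains $K_I$.
\end{proof}

Fix such a $z_m$ for each $m\in U$.

\begin{Def}
Let $C$ be a set of nodes and $m\in U$.
A box $X\subseteq T(m)$ is \emph{$C$-good} if there is an $X$-rule $g$ at $m$ such that, for $z_m$-most $v$,
\[
x\cat g^x(v)\in C\quad\text{for all }x\in X.
\]
\end{Def}

\begin{Lemma}\label{lem:fast}
If $X\subseteq T(m)$ is $C$-good and $\psi\in\BS$, then there is a witness whose level function is at least $\psi$ on $U\setminus m$.
\end{Lemma}
\begin{proof}
Let $g$ be a witness, and let $B\in z_m$ be the set of $v$ for which it works.
Take any rule $f$ whose level function is at least $\psi$.
By Lemma \ref{lem:recurrence} for a singleton box, there is a rule $f'$ with $B\in f'(f(z_m))$.
Then $g\circ f'\circ f$ is as required.
\end{proof}

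The following lemma is the key point.
It says that a good box stays good when it is extended by the words which any $I$-rule produces from a typical $v$.

\begin{Lemma}\label{lem:step}
Let $X\subseteq T(m)$ be $C$-good, and let $f$ be an $I$-rule at $m$, for some box $I$.
Then for $z_m$-most $v$, the box
\[
X_v=\{x\cat f^i(v):x\in X,\ i\in I\}
\]
is $C$-good.
\end{Lemma}
\begin{proof}
Let $\phi$ be the level function of $f$.
Identify $X\times I$ with the box $J=\prod_\alpha(X_\alpha\times I_\alpha)$.
Define $w\in(\beta\TTT_m)^J$ by declaring that $B\in w_{x,i}$ if and only if
\[
\text{for $z_m$-most $v$, for $z_{\phi(\ell(v))}$-most $v'$,}\quad f^i(v)\cat v'\in B.
\]
To see that $w\in K_J$, suppose $B_{x,i}\in w_{x,i}$ is given for each $\langle x,i\rangle\in J$.
For each $n\in U\setminus m$, there are only finitely many triples $\langle v,x,i\rangle$ with $v\in T[m,n]$.
So there is a single $v'_n\in\TTT_{\phi(n)}$ such that $f^i(v)\cat v'_n\in B_{x,i}$ for every such triple for which $z_{\phi(n)}$-most $v'$ have this property.
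The maps $v\mapsto f^i(v)\cat v'_{\ell(v)}$ form a $J$-rule, and this $J$-rule sends $\bar{z}_m$ into the neighbourhood of $w$ determined by the $B_{x,i}$.

Now consider the open set
\[
O=\bigl\{w'\in(\beta\TTT_m)^J:\{v:x\cat v\in C\}\in w'_{x,i}\ \text{for all}\ \langle x,i\rangle\in J\bigr\}.
\]
A witness to the goodness of $X$, regarded as a $J$-rule, sends $\bar{z}_m$ into $O$.
By Lemma \ref{lem:recurrence}, some $J$-rule $k$ sends $w$ into $O$.
In other words, for $z_m$-most $v$, for $z_{\phi(\ell(v))}$-most $v'$,
\[
x\cat k^{x,i}\bigl(f^i(v)\cat v'\bigr)\in C\quad\text{for all }\langle x,i\rangle\in J.
\]
Fix such a $v$, and put $m'=\phi(\ell(v))$.
For each $\alpha$ and each $s$ in the $\alpha$th factor of $X_v$, choose $\langle s_0,a\rangle\in X_\alpha\times I_\alpha$ with $s=s_0\cat f^a_\alpha(v_\alpha)$.
For $n\in U\setminus m'$ and $u\in T_\alpha[m',n]$, define $g^s_\alpha(u)$ by the equation
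\[
s\cat g^s_\alpha(u)=s_0\cat k^{s_0,a}_\alpha\bigl(f^a_\alpha(v_\alpha)\cat u\bigr).
\]
Then $g$ is an $X_v$-rule at $m'$, and it witnesses that $X_v$ is $C$-good.
\end{proof}

\begin{Theorem}\label{thm:partition}
Let $\xi\in L$, and let $\chi$ be a colouring of the nodes of $p$ with two colours.
There is $q\leq p$ with $D^q=D$ such that $\chi$ is constant on the set of marked nodes of $q$ whose level lies in $U^q_\xi$.
\end{Theorem}
\begin{proof}
For $\eta\in L$, let $C_\eta$ be the set of marked nodes of $p$ with level in $U_\eta$.
Every box $X\subseteq T(m)$ is $C_\eta$-good.
Indeed, by Lemma \ref{lem:marks} one can take $\phi(n)\in U_\eta$ so large that, for all $\alpha$, $s\in X_\alpha$ and $u\in T_\alpha[m,n]$, there is an extension $g^s_\alpha(u)\in T_\alpha[m,\phi(n)]$ of $u$ with $s\cat g^s_\alpha(u)\in M_\alpha$.
Let $n_0=\min(U)$, and let $X^0\subseteq T(n_0)$ be a singleton.
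As $z_{n_0}$ is an ultrafilter, there is a colour $c$ such that $X^0$ is $C$-good, where $C=\{t\in C_\xi:\chi(t)=c\}$.

Let $\langle\xi_l:l\in\omega\rangle$ list $L$ with each label repeated infinitely often, and write $D$ as an increasing union of finite sets $F_l$.
Levels $n_l$ and $C$-good boxes $X^l\subseteq T(n_l)$ will be constructed by recursion.
Suppose $X^l$ is given.
Let $g$ witness that $X^l$ is $C$-good if $\xi_l=\xi$, and that it is $C_{\xi_l}$-good otherwise.
By Lemma \ref{lem:fast}, its level function $\phi$ may be taken so large that, for all $n$, $\phi(n)>n$ and $(n,\phi(n))$ is rich for every $\alpha\in F_l$.

Put $I_\alpha={}^{n_l}2\cup\{\mathrm{even},\mathrm{odd}\}$ for $\alpha\in F_l$, and $I_\alpha=X^l_\alpha$ otherwise.
Let $f^s_\alpha=g^s_\alpha$ for $s\in X^l_\alpha$.
By richness, these maps can be completed to an $I$-rule $f$ with level function $\phi$ such that, for $\alpha\in F_l$ and all arguments $u$:
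\begin{enumerate}
\item $s\cat f^s_\alpha(u)\in M_\alpha$ for every $s\in{}^{n_l}2\setminus X^l_\alpha$;
\item $f^{\mathrm{even}}_\alpha(u)$ and $f^{\mathrm{odd}}_\alpha(u)$ have the indicated parities.
\end{enumerate}
Choose $v\in\TTT_{n_l}$ for which $g$ works and for which the conclusion of Lemma \ref{lem:step} holds for $X^l$, $C$ and $f$.
Let $n_{l+1}=\phi(\ell(v))$, and define
\begin{align*}
W^l_\alpha&=\{f^a_\alpha(v_\alpha):a\in I_\alpha\},\\
X^{l+1}_\alpha&=\{s\cat u:s\in X^l_\alpha,\ u\in W^l_\alpha\},\\
N^l_\alpha&=\{s\cat f^s_\alpha(v_\alpha):s\in I_\alpha\cap{}^{n_l}2\}.
\end{align*}
Then $X^{l+1}$ is $C$-good.
Each $x\cat g^x(v)$ with $x\in X^l$ belongs to $C_{\xi_l}$.
This shows that $n_{l+1}\in U_{\xi_l}$ and, together with (1), that $N^l_\alpha\subseteq M_\alpha$.

Let $q$ have the coordinates and labels of $p$.
Put $U^q=\{n_{l+1}:l\in\omega\}$ and $U^q_\eta=\{n_{l+1}:\xi_l=\eta\}$.
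Let $T^q_\alpha$ be the downward closure of $\bigcup_lX^l_\alpha$, and let $M^q_\alpha=\bigcup_lN^l_\alpha$.
Then $T^q_\alpha(n_l)=X^l_\alpha$ and $T^q_\alpha[n_l,n_{l+1}]=W^l_\alpha$.
Clauses (1)--(3) of Definition \ref{def:P} are immediate.
Clause (4) holds because, for $l\geq1$, the pair $(n_l,n_{l+1})$ is rich in $q$ for every $\alpha\in F_l$.
So $q$ is a condition below $p$.

Finally, let $t$ be a marked node of $q$ of level $n_{l+1}$, where $\xi_l=\xi$.
Then $x=t\restrict n_l$ belongs to $X^l$.
By the definition of $N^l_\alpha$, $t=x\cat g^x(v)$ for the $g$ and $v$ of stage $l$.
Therefore $t\in C$, and $\chi(t)=c$.
\end{proof}

\begin{Def}
In $\V[G]$, for $p\in G$ and $\xi\in L^p$, let
\[
B^p_\xi=\{n\in U^p_\xi:\rho_\alpha\restrict n\in M^p_\alpha\ \text{for all}\ \alpha\in D^p\}.
\]
For $\xi<\lambda$, let $\UUU_\xi$ be the family of subsets of $\omega$ which contain some $B^p_\xi$.
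\end{Def}

\begin{Theorem}\label{thm:selective}
In $\V[G]$, the $\UUU_\xi$, for $\xi<\lambda$, are distinct selective ultrafilters.
\end{Theorem}
\begin{proof}
Fix $\xi$, and consider only conditions which have $\xi$ as a label.
If $q\leq p$ are in $G$, then $B^q_\xi\subseteq B^p_\xi$.
Every condition $q$ has a marked node $t$ of any given level $n\in U^q_\xi$, and $q\langle t\rangle$ forces $n\in\mathring{B}^q_\xi$.
By density, $\UUU_\xi$ is a filter of infinite sets.

Let $\mathring{A}$ name a subset of $\omega$.
By Lemma \ref{lem:reading}, there is a dense set of $p$ such that $p\langle t\rangle$ decides whether $n\in\mathring{A}$, for all $n\in U^p$ and $t\in T^p(n)$.
Colour $t$ by this decision, and let $q\leq p$ be given by Theorem \ref{thm:partition}.
Then $q$ forces that $\mathring{B}^q_\xi$ is contained in $\mathring{A}$ or is disjoint from it.
So $\UUU_\xi$ is an ultrafilter.

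Let $\mathring{A}_m$, for $m\in\omega$, name members of $\UUU_\xi$.
The sets $E_m=\{q:q\forces\mathring{B}^q_\xi\subseteq\mathring{A}_m\}$ are dense open, so some $q\in G$ satisfies the conclusion of Lemma \ref{lem:reading} for them.
Given $m$, choose $n\in U^q\setminus m$ and let $t=\langle\rho_\alpha\restrict n:\alpha\in D^q\rangle$.
Then
\[
B^q_\xi\setminus(n+1)=B^{q\langle t\rangle}_\xi\subseteq A_m.
\]
So $\UUU_\xi$ is a P-point.
It contains the filter $\QQQ$ of Theorem \ref{thm:attract}, and hence a $g$-sparse set for every $g\in\BS$.
So it is also a Q-point, and therefore it is selective.

If $\xi\neq\eta$, then the conditions $p$ with $U^p_\xi\cap U^p_\eta=\emptyset$ are dense.
Hence $\UUU_\xi\neq\UUU_\eta$.
\end{proof}

\section{A model with $2^{\cc}$ selectives and no strongly summables}\label{sec:model}
It remains only to assemble the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
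By Corollary \ref{cor:proper}, $\PP$ is proper, $\BS$-bounding and $\aleph_2$-c.c., so it preserves all cardinals.
Work in $\V[G]$.
Item (1) is Corollary \ref{cor:character}.

By Corollary \ref{cor:proper}, $2^{\cc}=\lambda$, and Theorem \ref{thm:selective} provides $\lambda$ distinct selective ultrafilters.
An isomorphism class has at most $\cc<\lambda$ members, so these ultrafilters represent $\lambda$ classes.
This is Item (2).

Since $\CH$ holds in $\V$ and $\PP$ is $\BS$-bounding, $\mathfrak{d}=\aleph_1$.
By Theorem \ref{thm:attract} there is an attracting filter.
So by Theorem \ref{thm:nolinear} there are no linear ultrafilters, and Item (3) follows from Lemma \ref{lem:linear}.
\end{proof}

It may be noted that the $\UUU_\xi$ already have distinct traces on the $\aleph_1$ many subsets of $\omega$ in $\V$.
Thus $2^{\aleph_1}=2^{\cc}$ in this model, and the construction does not show whether Items (2) and (3) can hold together with $2^{\aleph_1}<2^{\cc}$.

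\end{document}
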